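# Exact rigidity and stress transitions in network glasses with edge-sharing rings

Claude

*Autonomous unpublished manuscript*

## Abstract

Cluster calculations on at most four building units have related the intermediate phase of Group IV chalcogenides to edge-sharing rings. We solve a network made of the same units in the limit of infinite size, with the exact three-dimensional count of constraints and an energy cost for the redundant ones. The solution is rigorous and holds for all bond energies and all stress energies. It gives a floppy, an intermediate and a stressed phase, together with their free energies. Without rings or chemical preference, rigidity sets in at mean coordination $\bar r=64/27$, and the stress transition follows a rational curve that ends at $\bar r=12/5$. Rings shift both transitions by explicit amounts. Inside the intermediate phase the giant rigid cluster is either absent or present at full size, and we obtain the probability of each outcome.

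## I. INTRODUCTION

Cross-linking selenium chains with Ge or Si raises the mean coordination $\bar r$ and removes floppy modes. A global count of stretching and bending constraints places the onset of rigidity at $\bar r=2.4$ [1,2]. Raman and calorimetric data show two thresholds instead [3], and the range between them is attributed to networks that become rigid while avoiding stress [4].

Micoulaut and Phillips [5] studied this intermediate phase with size-increasing cluster approximations (SICA). They applied Maxwell counting to clusters of up to four units. They found a window that widens with the fraction of edge-sharing tetrahedra and is absent or narrow without rings. Clusters of this size cannot show whether rigidity percolates.

Later theory has mostly used simpler networks. Barré *et al.* [6] took the number of redundant constraints as an energy. Rivoire and Barré [7] obtained the resulting phase diagram by the large-deviation cavity method, which is not rigorous, for central-force random graphs with no valence rule and no rings. Simulations of stress-free networks [8] showed that the probability of rigidity percolation rises from 0 to 1 across the window, and a similar fluctuation occurs in Ref. [6]. The width has also been related to the distribution of chain lengths [9]. Without self-organization, the rigidity transition is known on Bethe lattices [10] and has been established rigorously for random graphs [11,12]. Minimally rigid graphs were recently enumerated [13].

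Here we combine the building units of Ref. [5] with the energy of Ref. [6] and solve the resulting model at infinite size. The solution goes beyond Ref. [7] in three ways. It treats bond-bending networks with fixed valences and rings, it is proved, and it determines the percolation probability. We know of no earlier exact expression for this probability.

Section II defines the model and the equations that solve it. Section III states the results, which are proved in Sec. IV and discussed in Sec. V.

## II. NETWORKS OF UNLIMITED SIZE

### A. Construction

We consider $B_xA_{1-x}$, with $\bar r=2+2x$, built from tetrahedra $BA_{4/2}$ and chain units $A_2$. As in Ref. [5], the junctions $A_2$–$A_2$, $A_2$–tetrahedron and corner-sharing tetrahedra have Boltzmann factors $e_1,e_2,e_3$. We set $e_3=1$.

Edge-sharing tetrahedra form chains. A chain of any length, including a single tetrahedron, has four free corners. We call the chain a *body* and its free corners *stubs*. With $M$ tetrahedra and $\eta M$ edge-sharing rings there are $n=(1-\eta)M$ bodies.

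The $4n$ stubs are paired uniformly at random into $2n$ *links*. A link holding $k$ units $A_2$ is a chain of $2k+1$ chalcogen atoms. Its statistical factor is 1 for $k=0$ and $e_2^2e_1^{k-1}z^k$ for $k\ge1$, where $z$ is the fugacity of the units. Put $t=e_1z<1$ and $\kappa=e_1/e_2^2$. The probabilities $p_2,p_1,p_0$ of $k=0$, $k=1$ and $k\ge2$ satisfy

$$p_2:p_1:p_0=1:\frac t\kappa:\frac{t^2}{\kappa(1-t)}. \tag{2.1}$$

Every positive triple $p$ arises in this way. We write $P_p$ for this unbiased distribution of networks. If $\bar k$ is the mean of $k$ over the links, counting atoms gives

$$\bar r=2+\frac{2}{3+4(1-\eta)\bar k}. \tag{2.2}$$

### B. Exact constraint counting

We use the molecular theorem [14,15]. A generic bond-bending network with all coordinations at least 2 has $\max_{\mathcal P}[6|\mathcal P|-5e(\mathcal P)]$ zero modes. The maximum is over partitions $\mathcal P$ of the atoms, and $e(\mathcal P)$ counts the bonds between different parts. The rigid clusters are the parts of the coarsest optimal partition.

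Maximize first over the atoms of one chain of length $j=2k+1$. The chain contributes $j-5$ if its ends lie in different parts, and $(j-5)_+$ otherwise. It therefore acts as $2w$ bars, where

$$w=(2-k)_+\in\{0,1,2\}$$

is the *weight* of the link. Weight $w$ has probability $p_w$.

Two edge-sharing tetrahedra are joined by $8>6$ bars. They lie in the same part and carry two redundant constraints, so each body can be contracted to a point.

For a set $S$ of bodies let $w(S)$ be the total weight of the links inside $S$, and put $f(S)=w(S)-3|S|$. Subtracting the Maxwell count shows that a network $G$ has $2R(G)$ redundant constraints besides those of its rings, where

$$R(G)=\max_{\mathcal P}\sum_{S\in\mathcal P}\,[f(S)+3] \tag{2.3}$$

and $\mathcal P$ now partitions the bodies. Random pairing creates a negligible number of two-membered rings, which we count by the same formula.

Self-organization is described by the ensemble

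$$\mu(G)\propto P_p(G)\,q^{R(G)},\qquad q=e^{-2E_s/T_f}. \tag{2.4}$$

Here $E_s$ is the energy of a redundant constraint and $T_f$ is the fictive temperature. At $q=0$ only networks with $R=0$ are allowed. The reduced free energy is $\phi=\lim n^{-1}\ln\sum_GP_p(G)q^{R(G)}$.

### C. Self-consistency equations

For $\rho,\xi>0$ let $Y(\zeta)=\xi+\rho\zeta+\zeta^2$. Let $a$ be the sum of the coefficients of $\zeta^3,\dots,\zeta^6$ in $Y^3$. Put $\beta_0=1$ and $\beta_d=[\zeta^{3-d}]Y^3/a$ for $d=1,2,3$. Explicitly,

$$a=(1+\rho)^3+3\xi(1+2\rho),\quad \beta_1=\frac{3\xi(\xi+\rho^2)}a,\quad \beta_2=\frac{3\rho\xi^2}a,\quad \beta_3=\frac{\xi^3}a .$$

For $0<\tau\le1$ define

$$g=\frac{p_1}{\tau p_2},\quad h=\frac{p_0}{\tau^2p_2},\quad K_1=g+\tau h,\quad K_2=1+\tau K_1,\quad K_3=\tau K_2 .$$

The equations that solve the model are

$$\rho=g+\beta_1,\qquad \xi=h+K_1\beta_1+K_2\beta_2+K_3\beta_3. \tag{2.5}$$

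They have a simple meaning. Put $A_d=\tau^d\beta_d$ and give the pair $(w,d)$ the mass $p_wA_d$. Then (2.5) says that $(w-d)_+=0,1,2$ have masses in the ratio $\tau^2\xi:\tau\rho:1$.

Stress is measured by

$$\Phi=(1+\rho)\left[(1+\rho)^2(1-\rho)-6\rho\xi\right]. \tag{2.6}$$

Let $\mathcal R$ be the region where $\xi>0$, $\rho>\beta_1$ and $\Phi\ge0$. On the curve $\Phi=0$,

$$\xi=\frac{(1+\rho)^2(1-\rho)}{6\rho},\quad a=\frac{(1+\rho)^2(1+3\rho)}{2\rho},\quad \rho-\beta_1=\frac{(1+\rho)^2(5\rho^2+2\rho-1)}{6\rho(1+3\rho)}. \tag{2.7}$$

**Lemma 1.**

(i) $\mathcal R$ lies in the triangle $\mathcal T=\{\rho,\xi>0,\ \rho+\xi<1\}$.

(ii) For given $p$ and $\tau$, Eqs. (2.5) have at most one solution in $\mathcal T$, and their Jacobian does not vanish there.

(iii) Each point of $\mathcal R$ solves (2.5) at $\tau=1$ for some positive $p$.

*Proof.* (i) In $\mathcal R$ we have $\rho<1$. If $\xi\ge1-\rho$, then $\Phi\ge0$ gives $(1+\rho)^2\ge6\rho$, so that $\rho<0.27$ and $\xi>0.73$. Then $\beta_1>3\xi^2/(2.05+4.62\xi)>0.29>\rho$, a contradiction.

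(ii) Write $b=a\beta_1$ and $\sigma=\rho+\xi$, and let subscripts denote partial derivatives. We have $b_\rho<a$, $\xi a_\xi<a$ and $b\le\xi b_\xi\le2b$. The first equation of (2.5) therefore defines an increasing curve $\rho(\xi)$, with

$$\dot\rho=\dot\beta_1=\frac{b_\xi-\beta_1a_\xi}{a-b_\rho+\beta_1a_\rho}>0 .$$

This formula gives $\xi a_\rho\dot\rho\le2a-\xi a_\xi$, that is, $\xi\dot a\le2a$. So $\xi^2/a$ does not decrease along the curve, and $\dot\beta_2,\dot\beta_3>0$. The curve meets $\mathcal T$ in one arc. It suffices to show that $1-\sum_dK_d\dot\beta_d>0$ at every solution, since the second equation can then be crossed in only one direction.

We first bound the $K_d$. Put $K=a/(1+\sigma)^2-1$, which is positive. Since

$$(K-\rho)(1+\sigma)^2=\xi(1+2\rho-2\rho^2)-\xi^2(1+\rho)\le\tfrac43\xi(1+\rho)\le\tfrac13(1+\sigma)^2,$$

we have $K\le\rho+\frac13$. Consider

$$\Theta(\tau,y)=\tau\xi-\tau y\beta_1-\tau(1+\tau y)(\beta_2+\tau\beta_3)-y+g$$

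with $\rho,\xi,g$ fixed. For $y\ge0$ it is concave in $\tau$ and decreasing in $y$. It vanishes at $(\tau,K_1)$ by (2.5), and at $(1,K)$ because $\sum_{d\ge0}\beta_d=(1+\sigma)^3/a$. Moreover,

$$\frac a\xi\,\Theta_\tau(1,K)=a-3K(\xi+\sigma^2)-3\rho\xi-2\xi^2\ge a-(1+3\rho+3\xi+6\rho\xi)>0 .$$

Thus $\Theta(\tau,K)\le0$. Hence $K_1\le K$ and $K_2,K_3\le1+K$. It follows that

$$1-\sum_dK_d\dot\beta_d\ \ge\ 1-K\dot\beta_1-(1+K)(\dot\beta_2+\dot\beta_3)=(1+\sigma)\frac{\dot a}a-2\dot\sigma .$$

Multiplied by $a(a-b_\rho+\beta_1a_\rho)$, the last expression equals

$$a\,(1+3\rho+3\rho^2-2\rho^3+3\xi-12\rho\xi)+9\rho^4\xi+54\rho^2\xi^2 .$$

This is positive because $12\rho\xi\le3\sigma^2\le3\sigma$.

(iii) Set $g=\rho-\beta_1$ and solve the second equation for $h$. Using $g\le\rho$,

$$\frac{h(1+\sigma)^3}{\xi}\ge1+3\rho+3\rho^2-2\rho^3+3\xi(1-\rho^2)-\xi^2(1+\rho)>0 .\qquad\square$$

## III. RESULTS

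### A. The three phases

Call $p$ *supercritical* if (2.5) at $\tau=1$ has a solution in $\mathcal R$ with $\Phi>0$. By Lemma 1 this solution continues uniquely to smaller $\tau$ as long as $\Phi>0$. It keeps $g>0$ and $\xi\ge h>0$, and it cannot reach $\tau=0$ because $g<1$. Hence $\Phi$ first vanishes at some $\tau_*(p)\in(0,1)$. Define

$$N=\sum_dA_d,\qquad W_w=\sum_{d,d'}A_dA_{d'}\,\tau^{(w-d-d')_+},\qquad W=\sum_wp_wW_w .$$

**Theorem.** *Let $p$ be positive, $0\le q<1$ and $n\to\infty$. Densities converge in probability.*

*If $p$ is not supercritical, the network is* **floppy***. Then $\phi=0$, $R=o(n)$, the link fractions are $p_w$, and all rigid clusters have $o(n)$ bodies.*

*If $p$ is supercritical, take the solution of (2.5) in $\mathcal R$ at $\tau=\max(q,\tau_*)$. The free energy, the link fractions $n_w$ and the stress density are*

$$\phi=\ln\frac{p_2^3\tau^3a}{W},\qquad n_w=\frac{p_wW_w}{W},\qquad \frac Rn\to\frac{\tau^2p_2\,\Phi}{aW}. \tag{3.1}$$

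*With probability tending to*

$$\Pi=\frac{1-\tau}{1-q} \tag{3.2}$$

*there is exactly one rigid cluster of order $n$, and it holds a fraction $1/N$ of the ends of the links of weight zero. Otherwise all rigid clusters have $o(n)$ bodies.*

*In particular, $q<\tau_*$ is an* **intermediate** *phase, with $R=o(n)$ and $0<\Pi<1$. The range $q>\tau_*$ is a* **stressed** *phase, with $R$ of order $n$ and $\Pi=1$.*

Links of weight zero keep their geometric length distribution. The composition therefore follows from (2.2) with

$$\bar k=n_1+n_0\left(2+\frac t{1-t}\right). \tag{3.3}$$

The total number of chain units is the derivative of the logarithm of the partition function in $\ln z$. Its variance is at least of order $n$, because of these geometric lengths. Hence $\bar r$ increases strictly as $t$ decreases.

### B. Networks without chemical preference

For $\kappa=1$ we have $(p_0,p_1,p_2)=(t^2,\,t(1-t),\,1-t)$, and both transitions can be written down.

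**Corollary 1.** *For $\kappa=1$ the network is supercritical exactly when $t<3/8$. The function $\tau_*(t)$ is given, for $1/2<\rho<1/\sqrt3$, by*

$$\tau_*=\frac{9\rho(1-3\rho^2)}{(1+\rho)^2(1-\rho)(4\rho-1)},\qquad t=\frac{3(1-3\rho^2)(5\rho^2+2\rho-1)}{2(1+3\rho)(1-\rho)(4\rho-1)}. \tag{3.4}$$

*For $0<q<1$ there is one stress transition, at $\tau_*(t)=q$. Without rings,*

$$\bar r_{c1}=\frac{64}{27}\simeq2.370,\qquad \bar r_{c1}<\bar r_{c2}(q),\qquad \lim_{q\to0}\bar r_{c2}=\frac{12}5 .$$

*Proof.* Here $t=\tau g$ and $h=g^2/(1-t)$, so the second equation of (2.5) is linear in $\tau$:

$$\tau(\xi g+\beta_3)=\xi-g\rho-\beta_2 .$$

On the curve (2.7),

$$\xi-g\rho-\beta_2=\frac{(1+\rho)^2(1+2\rho)(1-3\rho^2)}{6\rho(1+3\rho)},\qquad \xi g+\beta_3=\frac{\xi(1+\rho)^2(1+2\rho)(4\rho-1)}{9\rho(1+3\rho)} .$$

This gives (3.4). The condition $g>0$ implies $\rho>1/4$.

On $(1/4,1/\sqrt3)$ the first function in (3.4) is a product of the decreasing factors $9\rho/(4\rho-1)$, $(1-3\rho^2)/(1-\rho^2)$ and $1/(1+\rho)$. It equals 1 at $\rho=1/2$, where $t=3/8$. On $[1/2,1/\sqrt3)$ we have $d\ln t/d\rho\le-12+2.4+6.3<0$. So $\tau_*$ increases from 0 to 1 as $t$ goes from 0 to $3/8$.

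The supercritical values of $t$ form an open set. A boundary point of this set in $(0,1)$ has $\Phi=0$ at $\tau=1$, so it must be $3/8$. For small $t$ the mean weight exceeds $3/2$, which forces stress at $q=1$, so these values are supercritical by Lemma 4 below. Values near 1 are not, since $\mathcal R$ requires $p_2>1/2$ at $\tau=1$.

At $t=3/8$ we have $\bar k=t/(1-t)=3/5$, and (2.2) gives $64/27$.

As $\tau\to0$ the fractions $n_0:n_1:n_2$ tend to

$$(\xi-g\beta_1-\beta_2):g(1+2\beta_1):(1+2\beta_1+\beta_1^2+2\beta_2).$$

By the identities in (4.4) below, $\Phi=0$ then means $n_1+2n_2=3/2$. Since also $t\to0$, we get $\bar k\to1/2$ and $\bar r_{c2}\to12/5$. $\square$

For example, $\rho=0.54$ gives $t\simeq0.207$, $\tau_*\simeq0.481$ and $\bar r\simeq2.388$. At this composition a stress-free network ($q=0$) has a giant isostatic cluster with probability $0.519$.

The densities in (3.1) are continuous across both transitions, so neither has a latent heat. At $\bar r_{c1}$ the probability $\Pi$ starts from zero. The cluster, when present, already holds a fraction $1/N=64/75$ of the ends of the links of weight zero.

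### C. Rings and the width of the window

Rings enter the theorem only through $n$ and Eq. (2.2). Corollary 1 therefore has the following consequence.

**Corollary 2.** *Let $\kappa=1$, and let $\eta_1$ and $\eta_2$ be the ring fractions at the two transitions. Then*

$$\bar r_{c1}=2+\frac{10}{27-12\eta_1},\qquad \bar r_{c2}=2+\frac2{3+4(1-\eta_2)\bar k_2}, \tag{3.5}$$

*where $\bar k_2$ is given by (3.1), (3.3) and (3.4) at $\tau_*=q$. As $q\to0$, $\bar k_2\to1/2$.*

If the same $\eta$ is imposed at all compositions, the width at $q\to0$ is

$$\Delta\bar r=\frac{4(1-\eta)}{(5-2\eta)(27-12\eta)}, \tag{3.6}$$

which *decreases* with $\eta$.

The ring fraction can instead be left to equilibrate. Give each ring the factor $\lambda M$. The factor $M$ is needed for a finite density of rings under random pairing, and $\lambda$ includes the stress energy of the ring itself.

A chain of $m\ge2$ labelled tetrahedra can be assembled in $3\cdot12^{m-1}m!$ ways, which is 72 for $m=2$, as in Ref. [5]. The exponential generating function of bodies is thus $B(y)=y(1+2\theta)/(1-\theta)$, with $\theta=12\lambda My$. Up to a factor $e^{o(M)}$, the networks with $n$ bodies have total weight

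$$\frac{M!}{n!}\,[y^M]B^n\;(4n-1)!!\;\left(p_2^{-2}e^{\phi}\right)^n .$$

The saddle point in $y$ is $M/n=yB'/B$. The derivative in $n$ of the logarithm of the weight is $\ln(16nBp_2^{-2}e^\phi)$. Setting it to zero gives

$$\eta=\frac{3\theta}{1+4\theta-2\theta^2},\qquad \frac{\theta(1+2\theta)^2}{1+4\theta-2\theta^2}=\frac34\,\lambda\,p_2^2e^{-\phi}. \tag{3.7}$$

The left side of the second equation increases from 0 to 3 on $0<\theta<1$. So the maximum is unique when the right side is below 3, and $\eta$ concentrates there.

The partition function per body, $p_2^{-2}e^\phi$, increases with $z$. Hence $\eta_2>\eta_1$. At the rigidity transition $p_2^2e^{-\phi}=25/64$. At the stress transition it equals $W/(p_2q^3a)$, which grows as a constant times $1/q$ for small $q$.

Now let $q\to0$ at fixed $\lambda/q$. Then $\eta_1\to0$, while $\eta_2$ can take any value in $(0,1)$, and

$$\Delta\bar r\to\frac2{5-2\eta_2}-\frac{10}{27}. \tag{3.8}$$

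This width *increases* with $\eta_2$. It is the infinite-size counterpart of the relation between width and ring fraction in Ref. [5].

## IV. PROOF OF THE THEOREM

We first replace $R$ by the simpler quantity

$$D(G)=\max_Sf(S)\ge0$$

and return to $R$ in Sec. IV F. Until then the ensemble is proportional to $P_p\,q^De^{\epsilon_nL}$, with $0<q\le1$ and $\epsilon_n\to0$. Here $\pm L$ is either $D$ or the number of occurrences of a local configuration. The small perturbation will yield exponential concentration. "W.h.p." means with probability tending to 1.

A stub on a link of weight zero is a *zero stub*. Let $Z$ be their number, and let $I$ be the number of *isolated* bodies, those with four zero stubs. Summing over the pairings of the zero stubs, a given set of positive links has $P_p$-probability

$$p_0^{Z/2}\prod_{\text{positive links}}p_w\;\frac{(Z-1)!!}{(4n-1)!!}. \tag{4.1}$$

We use three elementary facts.

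**(a)** For fixed $\epsilon>0$, the probability of $\epsilon n$ disjoint cycles is $e^{-\Omega(n\ln n)}$. Half of them would have length at most $\ell=\lceil2/\epsilon\rceil$, and the expected number of sets of $m$ such cycles under $P_p$ is at most $(\ell8^\ell)^m/m!$. All our ensembles have density $e^{O(n)}$ relative to $P_p$, so they share this bound.

Consequently, all but $o(n)$ bodies have tree-like neighbourhoods. A part without a cycle contributes at most 0 to (2.3), so $D\le R\le D+o(n)$.

**(b)** Lowering a weight cannot increase $D$ or $R$. Each link therefore has weight zero with probability at least $p_0-o(1)$, given all the others. In particular $I$ and $Z$ are of order $n$ w.h.p.

**(c)** Let $T$ be the largest maximizer of $f$ or, in the ensemble (2.4), a rigid cluster. If $|T|\ge cn$, then w.h.p. $T$ has a number of zero stubs of order $n$.

Indeed, by (a) and (b) most bodies lie within a bounded distance of a zero stub. So $T$ has of order $n$ stubs that are zero or lead out of $T$. Lowering a link that leads out of $T$ leaves $T$ unchanged. The bound in (b) thus applies to these links conditionally on $T$, and there are at most $1/c$ sets $T$ to consider.

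### A. The backbone

The function $f$ is supermodular. For a set $Q$ of *pinned* bodies let $D_Q=\max_{S\supseteq Q}f(S)$, and let the *backbone* $S(Q)$ be the largest maximizer. Define the *cost* of a body by

$$d_Q(u)=D_Q-D_{Q\cup\{u\}}\in\{0,1,2,3\}.$$

The backbone consists of the bodies of cost 0. Costs do not increase as $Q$ grows, by supermodularity, and $D-3|Q|\le D_Q\le D$.

Pinning a body of positive cost lowers $D_Q$ by at least 1. Hence:

**(d)** If $f(S)\ge D-o(n)$, some $Q\subseteq S$ with $o(n)$ elements has $S(Q)\supseteq S$.

We now use random pinning, in the manner of Ref. [16]. Choose $j$ uniformly in $\{1,\dots,\lceil\sqrt n\rceil\}$, and let $Q$ consist of $j$ independent uniform bodies. The mean cost is monotone in $j$ and lies in $[0,3]$. Summing over $j$ gives, for every $G$ and for uniform $u,u_1,\dots,u_\nu$,

$$\mathbb E\left[d_Q(u)-d_{Q\cup\{u_1,\dots,u_\nu\}}(u)\right]\le3\nu/\sqrt n. \tag{4.2}$$

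So the costs of a few random bodies add w.h.p., and pinning these bodies changes only $o(n)$ other costs.

Let $\omega$ list the frequencies of all finite neighbourhoods, with the weights and the costs $d_Q$ marked. Let $\alpha_d$ be the fraction of zero stubs that lie on bodies of cost $d$. Let $\alpha_0\chi$ be the fraction that lie in $S(\emptyset)$. Since $S(\emptyset)\subseteq S(Q)$, we have $0\le\chi\le1$.

We pass to a subsequence along which $(\omega,\chi)$ converges in law. From now on, counts are divided by $n$ and refer to this limit.

### B. Attaching a body

A *pattern* at a body $v$ marks each of its stubs either as zero or with a pair $(w,d)$. Here $w>0$ is the weight of the link, and $d$ is the cost of the neighbour when $v$ is detached. Put $X=(w-d)_+$, with $X=0$ on a zero stub, and let $\Sigma$ be the sum of the four values of $X$. Let $\Delta$ be the increase of $D$ caused by attaching $v$.

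The next lemma is a cavity identity of the kind used in Ref. [17].

**Lemma 2.** *Up to $o(n)$ bodies, the following statements hold.*

(i) *The cost of $v$ is $(3-\Sigma)_+$. If $\Sigma\ge3$, a neighbour is in the backbone exactly when $d\le w$.*

(ii) *$\Delta=0$ if $\Sigma\le3$, and links with $d\ge w$ do not affect $\Delta$. Suppose that the other links, $\nu$ in number, all have $d=0$ and have total weight 4. Then the mean of $q^\Delta$ given $\omega$ is*

$$G_\nu=1-(1-q)\,\mathbb E[\chi^\nu\mid\omega].$$

(iii) *Almost surely, every count that can be read from $\omega$ is obtained by giving each pattern the density*

$$I\;\mathbb E[q^\Delta\mid\omega]\prod_{\text{positive links}}\frac{p_w\alpha_d}{p_0}.$$

*Proof.* Take an isolated body $v$ and join $\nu$ of its stubs to zero stubs on a set $U$ of distinct bodies. Detaching $v$ inverts this operation. By (4.1) it multiplies the probability by $q^\Delta\prod(p_w/p_0)$ and by $(1+o(1))Z^{-\nu}$. Summing over the target stubs turns $Z^{-\nu}$ into an average over random zero stubs. By (b), Eq. (4.2) applies to such targets, so their costs add.

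The best set containing $v$ and $Q$ then has value $D_Q-3+\Sigma$. Forcing a neighbour into it replaces $(w-d)_+$ by $w-d$. The best set without $v$ has value $D_Q$. This proves (i).

Without pins, the cost of adding a neighbour to any set of the others is at least its pinned cost $d$. This gives the first two claims of (ii). For total weight 4, $\Delta=1$ if all $\nu$ neighbours are in $S(\emptyset)$, and $\Delta=0$ otherwise. This gives $G_\nu$.

For (iii) we must check that the operation hardly changes $\omega$. After maximizing over $v$, it adds to $f$ an increasing function of $S\cap U$. Supermodularity then places the new cost of any $u\ne v$ between $d_{Q\cup U}(u)$ and $d_Q(u)$. By (4.2), $\omega$ changes by $o(1)$. The counting identity therefore survives multiplication by any continuous function of $\omega$, which proves (iii). $\square$

Let $x_i$ be the total factor of a stub with $X=i$. Thus

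$$x_2=\frac{p_2\alpha_0}{p_0},\qquad x_1=\frac{p_1\alpha_0+p_2\alpha_1}{p_0},\qquad x_0=1+\frac{p_1(1-\alpha_0)+p_2(\alpha_2+\alpha_3)}{p_0}.$$

Counting the zero stubs on bodies of cost $d$ gives

$$Z\alpha_d=4I\,[\zeta^{3-d}](x_0+x_1\zeta+x_2\zeta^2)^3,\qquad d=1,2,3. \tag{4.3}$$

Call a positive link *inner* if both its ends are in the backbone, and *outer* otherwise. Call a stub of the backbone *dead* if it is not on an inner link.

Compare a pattern containing an outer link with the same pattern in which that stub is zero. By Lemma 2 the two have the same $\Delta$. This gives two counts:

- The outer links of weight $w$ have density $\frac12Z(p_w/p_0)\sum_{d+d'>w}\alpha_d\alpha_{d'}$.
- The dead stubs have density $Z\alpha_0J$, where $J=1+[p_1(\alpha_2+\alpha_3)+p_2\alpha_3]/p_0$.

**Lemma 3.** *If $\alpha_0=0$, then $D=o(n)$ and all finite neighbourhoods have their frequencies under $P_p$.*

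*Proof.* Patterns with three stubs of type $X=1$ and one zero stub give $Z\alpha_0\ge4Ix_1^3$. So $x_1=x_2=0$, and (4.3) gives $\alpha_3=1$. All patterns then have $\Sigma=0$ and $\Delta=0$, and the backbone has $o(n)$ bodies.

The proof of Lemma 2 still applies if each neighbour is also described by its neighbourhood of depth $j$. Induction on $j$ shows that all weights are independent with law $p$. $\square$

### C. The unbiased network

At $\tau=1$, Eqs. (2.5) say that the law proportional to $(\xi,\rho,1)$ on $\{0,1,2\}$ is fixed by the recursion

$$X=(w-d)_+,\qquad d=(3-X_1-X_2-X_3)_+ .$$

Recursions of this type are standard for allocation problems on random graphs [18].

Suppose that the four stubs of a body carry independent copies of $(w,d)$, and put $\delta=\xi-g\beta_1-\beta_2$. Let $s$ be the density of bodies with $\Sigma\ge3$. Let $m_w$ be the density of inner links of weight $w$, and let $N_{w_1w_2\dots}$ be the density of backbone bodies whose inner links have the listed weights. In units of $(1+\rho+\xi)^{-4}$, direct enumeration gives

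$$\begin{gathered}
s=a[1+\rho+\xi+(1+\rho)\beta_1+\beta_2],\\
m_1=2ag(1+2\beta_1),\qquad m_2=2a(1+2\beta_1+\beta_1^2+2\beta_2),\\
4s-2m_1-2m_2=4a\delta,\qquad m_1+2m_2-3s=\Phi,\\
N_{111}=4g^3\delta,\qquad N_{21}=12g\delta^2,\\
N_{22}=6\delta^2(1+2\beta_1),\quad N_{211}=12g^2\delta(1+3\beta_1),\quad N_{1111}=g^4(1+4\beta_1).
\end{gathered}\tag{4.4}$$

The third line gives the dead stubs and the value of $f$.

**Lemma 4.** *Consider the ensemble $P_p$.*

(i) *If $p$ is not supercritical, then $D=o(n)$ w.h.p.*

(ii) *Suppose that (2.5) at $\tau=1$ has a solution in $\mathcal R$. W.h.p. some set of $o(n)$ pins gives a backbone with the densities (4.4). The probability that some set of $o(n)$ pins gives a backbone of the same size, but with different densities, is exponentially small.*

(iii) *If $p$ is supercritical, every network with the neighbourhood frequencies of $P_p$ has $D$ of order $n$.*

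*Proof.* Apply Lemma 2 with $q=1$. Either $\alpha_0=0$ and $D=o(n)$, or the $x_i$ form a fixed point of the recursion and the backbone obeys (4.4). In the second case $D/n\to\Phi/(1+\rho+\xi)^4$. Hence $\Phi\ge0$, and the fixed point is the unique one in $\mathcal R$. This proves (i). In the setting of (ii) it gives $D/n\le\Phi/(1+\rho+\xi)^4+o(1)$.

Next start the recursion from $X=w$ on every directed link, and iterate it $j$ times on the network. Let $S^{(j)}$ be the set of bodies with $\Sigma\ge3$. On a tree the iterates decrease, and their law tends to the largest fixed point.

This fixed point dominates the one in $\mathcal R$, so it gives $X=2$ a probability above $1/2$. It therefore lies in $\mathcal T$, and by Lemma 1 the two fixed points coincide. The densities of $S^{(j)}$ thus tend to (4.4) as $j\to\infty$. They are local counts, which proves (iii). Under $P_p$ they are exponentially concentrated, by Azuma's inequality [19].

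In a tree-like ball without pins, the recursion computes the backbone obtained by pinning the boundary of the ball. Hence $S(Q)\subseteq S^{(j)}$, apart from $o(n)$ bodies, whenever $|Q|=o(n)$. A backbone of the same limiting size must therefore have the same densities.

Finally, if $j\to\infty$ slowly, then $f(S^{(j)})\ge D-o(n)$. Fact (d) supplies the required pins. $\square$

### D. Exchanging backbones

We now show that the backbone of a self-organized network looks like that of an unbiased network with different link probabilities. A related transfer from random graphs is used in Ref. [13] to count rigid graphs.

**Lemma 5.** *At every point $\omega$ of the support of the limit law with $\alpha_0>0$, the backbone densities are $\Lambda$ times the expressions (4.4), for some $\Lambda>0$ and some $(\rho,\xi)\in\mathcal R$ with $g=\rho-\beta_1$.*

*Proof.* *Step 1: matching $s,m_1,m_2$.* The backbone has $f\ge0$. By Lemma 2 it has positive densities of dead stubs and of inner links of weight 1. So $(m_1/s,m_2/s)$ lies in the triangle

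$$m_1\ge0,\qquad m_1+m_2\le2s,\qquad m_1+2m_2\ge3s,$$

away from its first two sides.

The closure of $\mathcal R$ is a curved triangle with sides $g=0$, $\xi=0$ and $\Phi=0$. Indeed, $\beta_1$ increases with $\xi$, and by (2.7) the curves $g=0$ and $\Phi=0$ meet once. Equations (4.4) map this triangle continuously into the first one, each side into the corresponding side. (By Lemma 1(iii), $\delta>0$ in $\mathcal R$.) Such a map is onto.

Choose a preimage $(\rho,\xi)\in\mathcal R$. By Lemmas 1(iii) and 4, there is an unbiased *reference* ensemble, with a suitable number of bodies, whose backbone has the same $s,m_1,m_2$ up to $o(n)$.

*Step 2: an exchange inequality.* A *patch* $H$ is an ordered set of bodies with its positive internal links. Call it *saturated* if $D(H)-f(H)=o(n)$, where $f(H)$ is the value of $f$ on the whole patch. Every backbone obtained with $o(n)$ pins is saturated. Give a patch with $m$ links the mass $n^{-m}$, and write $\|\mathcal A\|$ for the total mass of a class of patches.

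Suppose that, in one of our ensembles, some set of $o(n)$ pins gives a backbone in $\mathcal A$ with probability $e^{-o(n)}$. Let $\mathcal B$ be a class of saturated patches with the same $s,m_1,m_2$ up to $o(n)$. We claim that some set of $o(n)$ pins gives a backbone within $o(n)$ changes of a member of $\mathcal B$, with probability at least

$$e^{-o(n)}\,\|\mathcal B\|/\|\mathcal A\|. \tag{4.5}$$

We may assume that all patches have exactly the same $s,m_1,m_2$. Restricting each class to one triple costs a polynomial factor. We then edit the members of $\mathcal B$, as follows.

- Deleting $j=o(n)$ links is at most $(Cn^2)^j/j!$ to one, and multiplies the mass of each patch by $n^j$.
- Adding $j$ links can be done in at least $(cn^2)^j/j!$ ways, since there are of order $n$ dead stubs. It is at most $\binom{2n}j$ to one, and divides the mass of each patch by $n^j$.
- Adding or removing isolated bodies changes no mass.

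In each case the mass of the class falls by at most a factor $e^{o(n)}$, and saturation is preserved.

Now take $G$ with backbone $S$ and patch $H\in\mathcal A$. Replace $H$ by any $H'\in\mathcal B$, and reconnect the external links to the dead stubs in their natural order. Call the result $G'$. By (4.1), $P_p(G')=P_p(G)$.

By (d), some $Q'\subseteq S$ of size $o(n)$ makes $S$ optimal within $H'$. For any $T\supseteq Q'$, supermodularity then gives $f(T\cup S)\ge f(T)$. Also $f(T\cup S)<f(S)$ unless $T\subseteq S$, because the exterior is unchanged. Hence $S$ is the backbone of $G'$ with pins $Q'$.

It follows that $D(G')\le D(G)+o(n)$, so $G'$ has at least $e^{-o(n)}$ times the probability of $G$. Given $G'$, there are $e^{o(n)}$ choices for $Q'$, hence for $S$, and $|\mathcal A|$ choices for $H$. This proves (4.5).

*Step 3.* Let $\mathcal A$ be the class of saturated patches whose densities approach those of $\omega$, and let $\mathcal A'$ be the same class for the reference. If the tolerance tends to zero slowly, each class satisfies the hypothesis of Step 2 in its own ensemble.

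Probabilities are at most 1, so (4.5) in the self-organized ensemble gives $\|\mathcal A'\|\le e^{o(n)}\|\mathcal A\|$. Now apply (4.5) in the reference ensemble, with $\mathcal B=\mathcal A$. The reference then shows the backbone densities of $\omega$ with probability $e^{-o(n)}$. By Lemma 4(ii) these densities must be those of (4.4). $\square$

### E. Closing the equations

Suppose that $\alpha_0>0$. Put $u_w=p_w\alpha_0/p_0$ and $\hat\beta=\alpha_1/\alpha_0$. Lemma 2 gives a second evaluation of the five densities $N_{w_1w_2\dots}$:

$$\begin{gathered}
N_{111}=4Iu_1^3J,\qquad N_{21}=12Iu_1u_2J^2,\qquad N_{22}=6Iu_2^2J^2(G_2+2\hat\beta),\\
N_{211}=12Iu_2u_1^2J(G_3+3\hat\beta),\qquad N_{1111}=Iu_1^4(G_4+4\hat\beta).
\end{gathered}$$

Define $\tau>0$ by $u_1/J=g/(\tau\delta)$, and compare with Lemma 5. The first two densities give

$$IJ^4=\Lambda\tau^3\delta^4,\qquad u_2/J=1/(\tau^2\delta).$$

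In particular $g=p_1/(\tau p_2)$. The other three give

$$G_\nu+\nu\hat\beta=\tau(1+\nu\beta_1),\qquad\nu=2,3,4. \tag{4.6}$$

So $G_\nu$ is affine in $\nu$. For $q<1$ this means $\mathbb E[\chi^2(1-\chi)^2\mid\omega]=0$, and hence $\chi\in\{0,1\}$. Thus $G_\nu$ does not depend on $\nu$, which is also true for $q=1$. Equation (4.6) becomes

$$\hat\beta=\tau\beta_1,\qquad G_\nu=\tau=1-(1-q)\,\mathbb P(\chi=1\mid\omega). \tag{4.7}$$

Therefore $q\le\tau\le1$. If $\Phi>0$, then $D$ and $|S(\emptyset)|$ are of order $n$. Fact (c) then gives $\chi=1$, so $\tau=q$.

We now have $x_2=J/(\tau^2\delta)$ and $x_1=J\rho/(\tau\delta)$. Write $x_0=J\xi'/\delta$. Counting dead stubs in the two ways gives $Z\alpha_0=4\Lambda a\delta/J$. Dividing (4.3) by this,

$$\frac{\alpha_d}{\alpha_0}=\frac{\tau^d}a\,[\zeta^{3-d}](\xi'+\rho\zeta+\zeta^2)^3,\qquad d=1,2,3.$$

For $d=1$ the right side increases strictly with $\xi'$, so (4.7) forces $\xi'=\xi$. Hence $\alpha_d=A_d/N$ and $x_0:x_1:x_2=\tau^2\xi:\tau\rho:1$. By the definition of the $x_i$, these are exactly Eqs. (2.5).

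These relations also give $J=\delta/(hN)$ and $Z=4\Lambda ahN^2$. Adding inner and outer links, the density of links of weight $w$ is $2\Lambda a\,p_wW_w/(\tau^2p_2)$. The three densities sum to 2, so $\Lambda=\tau^2p_2/(aW)$. Since $D/n\to\Lambda\Phi$, we obtain the last two formulas of (3.1).

Let $p$ be supercritical and $q\ge\tau_*$. Lemmas 3 and 4(iii) exclude $\alpha_0=0$. If $\tau>q$, then $\tau>\tau_*$, so $\Phi>0$ by uniqueness, and this forces $\tau=q$. Hence $\tau=q$ in all cases, and the limit is unique.

### F. Free energy and the true constraint count

Regard the $A_d$ as free variables. Put $P(\zeta)=\sum_{w,d}p_wA_d\zeta^{(w-d)_+}$ and

$$\Psi=\ln\sum_m\tau^{(m-3)_+}[\zeta^m]P^4-2\ln W .$$

At a solution of (2.5), $P=p_2\tau^2Y(\zeta/\tau)$. Three stubs then produce the cost $d$ with total factor $p_2^3\tau^3aA_d$, which is proportional to $A_d$. It follows that $\Psi$ is stationary in the $A_d$ and equals $\ln(p_2^3\tau^3a/W)$. Along the solution, therefore,

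$$\frac{d\Psi}{d\ln\tau}=\frac{\tau^2p_2}{aW}\Big\{\sum_m(m-3)_+[\zeta^m]Y^4-2a(\rho+2+\beta_1)\Big\}=\frac{\tau^2p_2\Phi}{aW}.$$

The right side is the limit of $\mathbb ED/n$, which is the derivative of the free energy in $\ln q$. Both $\Psi$ and the free energy vanish at $q=1$. This proves the formula for $\phi$ in the ensemble $q^D$, for $q\ge\tau_*$.

In this range $D$, $I$, the link counts and the counts of bodies with four given link weights are exponentially concentrated. Otherwise one of them, $L$, would deviate by $\epsilon n$ with probability $e^{-o(n)}$. A perturbation $e^{\epsilon_nL}$, with $\epsilon_n\to0$ slowly, would then change its limit, contrary to Sec. IV E.

We return to the ensemble (2.4), with any $q\in[0,1)$. Put $\tau=\max(q,\tau_*)$ if $p$ is supercritical, and $\tau=1$ otherwise. In the second case concentration follows from Azuma's inequality. In both cases $q^R\le\tau^D$, and the two partition functions agree up to a factor $e^{o(n)}$:

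- If $q=\tau$, this follows from (a).
- If $q<\tau$, then $R=o(n)$ w.h.p. in the ensemble $\tau^D$. The quantity (2.3) is the nullity in the union of three graphic matroids [20]. Removing $o(n)$ units of weight therefore gives $R=0$, at a cost $e^{-o(n)}$ in total probability.

So (2.4) has the same free energy and the same concentrated densities as the ensemble $\tau^D$. This proves (3.1) and the corresponding statements for the floppy phase.

### G. Rigid clusters

Consider bodies whose four link weights are $(2,2,0,0)$, $(2,1,1,0)$ or $(1,1,1,1)$ on prescribed stubs. They have $\nu=2,3,4$ positive links. By Lemma 2 and (4.7), their density is

$$I\prod\frac{p_w}{p_0}\,\left[1-(1-\tau)\alpha_0^\nu\right],\qquad\alpha_0=1/N .$$

In the floppy phase the bracket equals 1. By Sec. IV F these densities hold in the ensemble (2.4).

We can also count these bodies by attaching an isolated body directly in (2.4). By (2.3), $R$ increases by 1 if all $\nu$ neighbours lie in one rigid cluster, and is unchanged otherwise. Let $\gamma_C$ be the fraction of zero stubs in the cluster $C$. This second count gives the same expression, with the bracket replaced by $1-(1-q)\,\mathbb E\sum_C\gamma_C^\nu$. Hence

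$$\mathbb E\sum_C\gamma_C^\nu\to\Pi\,\alpha_0^\nu,\qquad\nu=2,3,4. \tag{4.8}$$

In the floppy phase the right side is zero, and (c) shows that all clusters have $o(n)$ bodies.

Otherwise (4.8) gives $\mathbb E\sum_C\gamma_C^2(\gamma_C-\alpha_0)^2\to0$. So w.h.p. every $\gamma_C$ is close to 0 or to $\alpha_0$.

In $\mathcal T$ the value $X=2$ has probability above $1/2$ under the law proportional to $(\xi,\rho,1)$. Two such values among three already give a sum of at least 3, so $\alpha_0\ge a/(1+\rho+\xi)^3>1/2$. At most one cluster can therefore be of the second kind. By (4.8) with $\nu=2$, it is present with probability tending to $\Pi$. By (c), all other clusters have $o(n)$ bodies. This completes the proof. $\square$

## V. DISCUSSION

### A. Rings and the intermediate phase

The solution supports the central conclusion of Ref. [5], that there are two transitions whose separation can be controlled by rings. It differs from the small-cluster results on three points.

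1. Rings are not needed for an intermediate phase. Without rings, and for $\kappa=1$, the width reaches $4/135\simeq0.030$. Rigidity sets in while floppy modes still have positive density.
2. Rings widen the window when they *form inside it*, as in Eq. (3.8). A ring fraction that is the same at all compositions shifts the window upward and narrows it, as in Eq. (3.6).
3. The stress transition has no latent heat, whereas the cluster free energy of Ref. [5] indicated a first-order transition.

These comparisons involve a change of ensemble. Reference [5] imposes self-organization by a growth rule, while we use the Boltzmann factor (2.4).

Any network with $R=o(n)$ has mean link weight at most $3/2$, so $\bar k\ge1/2$ and $\bar r\le2+2/(5-2\eta)$. The measured stress thresholds quoted in Ref. [5] are 2.52 for Ge–Se and 2.54 for Si–Se. In this model they would require $\eta_2$ of at least about 0.58 and 0.65. We do not claim a quantitative account of these glasses.

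### B. Fluctuating rigidity

In the intermediate phase the densities (3.1) are self-averaging, but the existence of a giant rigid cluster is not. The network chooses an effective stress factor $\tau_*$ that holds its backbone at the isostatic point. For stress-free networks the probability of rigidity is then $1-\tau_*$. This gives an exact mean-field form to the rise from 0 to 1 seen in Ref. [8].

### C. Limits of the model

The links are paired at random, so the results do not settle the existence of an intermediate phase on a finite-dimensional lattice. The chalcogen chains have odd length, as dictated by the units of Ref. [5], and their number of atoms is controlled by a fugacity. Edge-sharing rings are the only small rings with finite density. We also neglect weak non-covalent forces, which can suppress a rigidity window [21].

## VI. SUMMARY AND CONCLUSIONS

A self-organized network of tetrahedra, chain units and edge-sharing rings can be solved exactly with the full bond-bending count of constraints. Its three phases are governed by the two equations (2.5) and the polynomial (2.6). Without chemical preference, both transitions and their dependence on rings are explicit. Between the transitions the giant rigid cluster appears at full size or not at all, with probability $(1-\tau_*)/(1-q)$.
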